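# Deciding Correctness of Higher-Order and Multi-Token Quantum Computation via Polynomial Ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Safety of classical programs with finite data remains decidable under higher-order recursion, unboundedly many processes, or unbounded lossy buffers. We determine which of these results survive when the data are qubits, so that unboundedly many of them can become entangled.

For recursive programs we find the exact boundary. Partial correctness is decidable, and Ackermann-complete, when recursive procedures take procedures as parameters. One order higher, a single qubit suffices to simulate every counter machine with probability one and without error. For gate sets containing the Clifford gates, decidability at all orders holds exactly when there is no other gate.

For concurrent systems the classical bounds survive. Safety of Petri nets with entangled tokens is EXPSPACE-complete, and safety of protocols over lossy quantum channels is decidable with the classical complexity. The main tools are ascending chains of polynomial ideals and Weyl's polarization.

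## 1. Introduction

### 1.1. Quantum Programs with Unbounded Resources

Semantics for quantum programming languages is largely motivated by the wish to prove programs and protocols correct. Hasuo and Hoshino [16] gave an adequate model of a higher-order quantum language with recursion, based on a token that carries a quantum state. They singled out machines with many tokens as an important direction, and such machines are developed in [10]. Other models followed [26], including a fully abstract one [8].

These models say what a program means. We ask when its correctness can be *decided*. Classically there are three well-known answers, each for a different unbounded resource:

- safety of higher-order recursive programs over finite data is decidable at every order [25, 18];
- safety (coverability) of Petri nets is EXPSPACE-complete [20, 28];
- safety of protocols over lossy FIFO channels is decidable [1].

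All three rest on the fact that each process, message or stack frame holds one of finitely many values. This fails for qubits. Even one qubit has infinitely many reachable states, and an entangled configuration is not described by the states of its parts.

### 1.2. Algorithmic Verification of Quantum Programs

We study exact properties: an error has probability zero, or every output lies in a given subspace [38]. Comparing an error probability with a positive threshold is undecidable already for probabilistic automata [27].

Exact properties are known to be decidable for concurrent programs on a fixed Hilbert space [37], and for recursive quantum Markov chains, whose procedures have no procedure parameters [13]. Quantum Petri nets have a semantics [17], but the algorithms we know of concern nets with boundedly many tokens [11, 34]. Families of circuits of unbounded width are treated by tree automata in [2]. To our knowledge, the quantum versions of the three classical results have not been settled.

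### 1.3. Contributions

Figure 1 summarizes the results. A program has order 1 if the parameters of its recursive procedures are themselves procedures, and order 2 if they may be transformers of procedures.

| Model | Classical data | Quantum data |
|---|---|---|
| Recursion of order 1 | decidable | Ackermann-complete (Theorems 4.1, 4.4) |
| Recursion of order ≥ 2 | decidable | undecidable with one qubit (Theorem 4.5); decidable for Clifford gates (Theorem 4.8) |
| Unboundedly many tokens | EXPSPACE-complete | EXPSPACE-complete (Theorem 5.3) |
| Lossy channels | $\mathbf F_{\omega^\omega}$-complete | $\mathbf F_{\omega^\omega}$-complete (Theorem 6.2) |

*Figure 1: Deciding exact correctness.*

So in the two concurrent models, unbounded entanglement does not change the complexity class. In the higher-order model, one qubit takes a decidable language to a Turing-complete one. The ideas we borrow are credited in Remarks 4.3, 4.7, 5.7 and 6.3.

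### 1.4. Organization of the Paper

In §2 we fix notation and list the results we cite. In §3 we introduce the language and its subspace model, and in §4 we prove the results on higher-order programs. Multi-token machines are treated in §5 and lossy channels in §6. The proof of one lemma on chains of ideals is deferred to Appendix A.

## 2. Preliminaries

We fix a number field $\mathbb F\subseteq\mathbb C$ containing $e^{i\pi/4}$. All matrices and vectors given to an algorithm have entries in $\mathbb F$.

### 2.1. Quantum Operations

A *quantum operation* on $n$ qubits is a trace-nonincreasing map $\mathcal E(\rho)=\sum_iA_i\rho A_i^\dagger$ on $2^n\times2^n$ matrices [23]. At most $4^n$ matrices $A_i$ are needed. We write $\mathcal E\sqsubseteq\mathcal F$ if $\mathcal F-\mathcal E$ is completely positive. The operations form a pointed $\omega$-cpo $\mathrm{QO}_n$, in which suprema are limits [33].

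**Definition 2.1 (Kraus span).** We put $\mathcal K(\mathcal E)=\mathrm{span}\{A_i\}$.

This space is the range of the Choi matrix of $\mathcal E$, so it does not depend on the choice of the $A_i$. The map $\mathcal K$ is monotone. It preserves suprema of chains, because the ranges are eventually constant and subspaces are closed.

For subspaces $A,B\subseteq\mathbb C^{2^n}$, the triple $\{A\}\,\mathcal E\,\{B\}$ is *valid* if $\mathcal E$ sends states supported in $A$ to states supported in $B$. Equivalently, $\mathcal K(\mathcal E)A\subseteq B$. For $A=\mathbb C^{2^n}$ and $B=0$ this says that $\mathcal E=0$.

### 2.2. Ideals and Well-Quasi-Orders

We use the following standard facts. The classes $\mathbf F_\omega$ (Ackermann) and $\mathbf F_{\omega^\omega}$ are those of [31].

- **(F1)** An ideal of $\mathbb C[x_1,\dots,x_N]$ generated in degree $\le d$ has a Gröbner basis of degree $\le2(d^2/2+d)^{2^{N-1}}$ [12].
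- **(F2)** Let $J\subsetneq J'$ be polynomial ideals and let $\delta$ be the Krull dimension of the module $J'/J$. For large $t$, the difference $\dim J'_{\le t}-\dim J_{\le t}$ is a polynomial with leading term $e\,t^\delta/\delta!$, where $e$ is a positive integer. It is the Hilbert polynomial of the degree filtration.
- **(F3)** Call a sequence *bad* if no element lies above an earlier one. Suppose the size of the $j$-th element is bounded by a fixed primitive recursive function of $j$ and the input size. Bad sequences over finite unions of copies of $\mathbb N^N$ then have Ackermannian length [14]. Over finite unions of products of subword orders, their length is bounded at level $\omega^\omega$ [30].
- **(F4)** Every irreducible $\mathfrak{gl}_r$-submodule of $\mathrm{Sym}^n(\mathbb C^m\otimes\mathbb C^r)$ has a highest weight supported on the first $m$ coordinates. This is a consequence of Cauchy's formula [15].
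- **(F5)** The entries of a power of an integer matrix, with the exponent in unary, are computable in space $O(\log^2s)$, where $s$ is the input size [6].

## 3. The Language

### 3.1. Syntax

The types are $\sigma::=\mathsf q_n\mid\sigma\to\sigma$. A term of type $\mathsf q_n$ is a reusable procedure acting on $n$ qubits. We put $\mathrm{ord}(\mathsf q_n)=0$ and $\mathrm{ord}(\sigma\to\tau)=\max(\mathrm{ord}\,\sigma+1,\mathrm{ord}\,\tau)$.

Terms are simply typed $\lambda$-terms over the following constants:

- a gate $U:\mathsf q_n$ for each $2^n\times2^n$ unitary in a gate set $\mathfrak G$;
- sequencing $P;Q$ and branching $\mathsf{if}(P,Q)$, both of type $\mathsf q_n\to\mathsf q_n\to\mathsf q_n$, where $n\ge1$ for $\mathsf{if}$;
- $\mathsf{ext}:\mathsf q_n\to\mathsf q_{n+1}$, which leaves the last qubit untouched;
- $\mathsf{loc}:\mathsf q_{n+1}\to\mathsf q_n$, which declares a local qubit.

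The term $\mathsf{if}(P,Q)$ measures the first qubit. It continues with $P$ on outcome $0$ and with $Q$ on outcome $1$.

**Definition 3.1 (Program).** A *program* is a finite system of mutually recursive definitions $F_i=M_i$ of types $\sigma_i$, where $\sigma_1=\mathsf q_n$. Its *order* is $\max_i\mathrm{ord}\,\sigma_i$. Non-recursive subterms may have any order.

### 3.2. Denotational Semantics

We interpret $\mathsf q_n$ by $\mathrm{QO}_n$, function types by continuous functions, and recursion by least fixed points. The constants act as follows. Here $\pi_b=|b\rangle\langle b|\otimes I$, and $A$ and $B$ range over $\mathcal K(P)$ and $\mathcal K(Q)$.

$$
\begin{array}{lll}
\text{term}&\text{operation}&\text{Kraus span is spanned by}\\ \hline
U&\rho\mapsto U\rho U^\dagger&U\\
P;Q&Q\circ P&BA\\
\mathsf{if}(P,Q)&\rho\mapsto P(\pi_0\rho\pi_0)+Q(\pi_1\rho\pi_1)&A\pi_0,\ B\pi_1\\
\mathsf{ext}\,P&P\otimes\mathrm{id}&A\otimes I\\
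\mathsf{loc}\,P&\rho\mapsto\mathrm{tr}_{\rm last}\,P(\rho\otimes|0\rangle\langle0|)&(I\otimes\langle b|)A(I\otimes|0\rangle),\ b=0,1
\end{array}\tag{1}
$$

The *correctness problem* asks whether $\{A\}\,[\![F_1]\!]\,\{B\}$ is valid, given a program and subspaces $A,B$.

**Remark 3.2 (Design choices).** The language is a quantum version of higher-order recursion schemes. Our base type already consists of procedures, so our order $k$ corresponds to order $k+1$ in [25, 19]. Recursion through $\mathsf{loc}$ creates unboundedly many entangled qubits. In the calculus Hoq of [16], the type $\mathsf q_n$ corresponds to $!(n\text{-}\mathtt{qbit}\multimap n\text{-}\mathtt{qbit})$.

### 3.3. The Subspace Model

The last column of (1) defines, for each constant $c$, a monotone operation $c^\sharp$ on subspaces of matrices. Each expression in that column is linear in each matrix it mentions. Hence it suffices to let $A$ and $B$ range over nonempty spanning sets.

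For each $n$, let $\mathcal L_n$ be a set of subspaces of $2^n\times2^n$ matrices. Suppose these sets contain $0$ and are closed under the operations $c^\sharp$. Each $\mathcal L_n$ has finite height, so it is a pointed cpo and the $c^\sharp$ are continuous. Interpreting $\mathsf q_n$ by $\mathcal L_n$ gives a second semantics $[\![-]\!]^\sharp$.

**Lemma 3.3 (Adequacy).** *If $\mathrm{ord}\,\sigma_i\le1$, then*
$$\mathcal K\big([\![F_i]\!](\mathcal E_1,\dots,\mathcal E_r)\big)=[\![F_i]\!]^\sharp(\mathcal K\mathcal E_1,\dots,\mathcal K\mathcal E_r)$$
*whenever the spans $\mathcal K\mathcal E_j$ belong to $\mathcal L$. The other definitions of the program may have any order.*

*Proof.* Relate $\mathcal E\in\mathrm{QO}_n$ to $S\in\mathcal L_n$ when $\mathcal K(\mathcal E)=S$, and extend this to a logical relation. At every type, it relates the least elements and is closed under suprema of chains. The constants are related by (1). Hence the Kleene approximants of the program are related, and so are their suprema. ∎

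## 4. Correctness of Higher-Order Programs

### 4.1. Order One

At order 1 the subspace semantics can be computed symbolically, for all arguments at once.

**Theorem 4.1.** *Given a program of order $\le1$, one can compute for each $F_i$ finitely many polynomial maps $p_1,\dots,p_l$ such that, for all quantum operations $\mathcal E_1,\dots,\mathcal E_r$,*
$$\mathcal K\big([\![F_i]\!](\mathcal E_1,\dots,\mathcal E_r)\big)=\mathrm{span}\{p_1(z),\dots,p_l(z)\}.$$
*Here $z$ lists the entries of Kraus representations of the $\mathcal E_j$, with $4^n$ matrices for an argument on $n$ qubits. In particular, the correctness problem is decidable and belongs to $\mathbf F_\omega$.*

*Proof.* Let $\mathcal L_n$ consist of all subspaces. Put each $M_i$ in $\beta$-normal $\eta$-long form. Its body is then a first-order term in the parameters, the constants and the $F_j$. Let $f_i^{(k)}$ be the $k$-th Kleene approximant of $[\![F_i]\!]^\sharp$.

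Suppose each argument is presented by a nonempty spanning list, of any prescribed length. We claim that the value of $f_i^{(k)}$ is spanned by a computable list of polynomials in the entries of these lists.

The claim is proved by induction on $k$, and then on the body. For $k=0$, take the zero polynomial. For a constant, use (1). For a call $F_j\,N_1\cdots N_r$, substitute the lists obtained for $N_1,\dots,N_r$ into the list for $f_j^{(k-1)}$ of the matching lengths.

Now fix the lengths to be $4^n$, and let $S(z)$ be the tuple of subspaces spanned by $z$. Every tuple of subspaces has this form. Form the matrix whose columns are the lists for $f_i^{(0)},\dots,f_i^{(k)}$. Let $I^{(k)}_{i,d}$ be the ideal generated by its minors of size $d+1$, for each $d$ below the number of rows. Its zero set is
$$\{z\mid\dim f_i^{(k)}(S(z))\le d\}.$$

These finitely many ideals increase with $k$. By Hilbert's basis theorem there is a $k$ with $I^{(k)}_{i,d}=I^{(k+1)}_{i,d}$ for all $i$ and $d$, and Gröbner bases let us find it.

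For this $k$, the space $f_i^{(k)}(S)$ is contained in $f_i^{(k+1)}(S)$ and has the same dimension, for every $S$. So $(f_i^{(k)})_i$ is a fixed point, and therefore the least one. Lemma 3.3 gives the displayed formula.

For the complexity, note that each earlier round enlarges some ideal. Reduce a new generator modulo the old ideal, in a graded monomial order. The resulting leading monomials, tagged by $(i,d)$, form a bad sequence. The degrees and the work in round $k$ are primitive recursive in $k$ and the program size. Now apply (F3). ∎

**Corollary 4.2.** *At order $\le1$, every property of $z$ and $\mathrm{span}\{p_j(z)\}$ that is first-order over the reals is decidable. An example is: "for every unitary $X$, the procedure $F\,X$ implements $X^{-1}$ whenever it terminates."*

*Proof.* Combine Theorem 4.1 with Tarski's decision procedure. ∎

**Remark 4.3.** Using Hilbert's theorem to stop a program analysis is a known method [21, 4]. Here it is applied to determinantal ideals, which lets us handle nested calls whose results are reused as procedures. Order 0 is the setting of [13].

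### 4.2. Counters in a Qubit

A *counter gadget* consists of a unitary $U$, with $U$ and $U^{-1}$ definable at type $\mathsf q_n$, and a term $\mathsf{chk}:\mathsf q_n\to\mathsf q_1$. We require, for all $c\in\mathbb Z$, that
$$[\![\mathsf{chk}\,U^c]\!](\rho)=\mathrm{tr}(\rho)\big((1-s_c)|0\rangle\langle0|+s_c|1\rangle\langle1|\big),\qquad s_c=0\iff c=0 .\tag{2}$$

The gates $H$ and $T=\mathrm{diag}(1,e^{i\pi/4})$ give a gadget on one qubit. They define $\mathsf{skip}$, $\mathsf{not}$, $U=HT$ and $U^{-1}$. Put
$$\mathsf{zero}=\mathsf{if}(\mathsf{skip},\mathsf{not}),\qquad\mathsf{one}=\mathsf{zero};\mathsf{not},\qquad\mathsf{chk}\,X=\mathsf{zero};X;\mathsf{if}(\mathsf{skip},\mathsf{skip}).$$

Then $s_c=|\langle1|U^c|0\rangle|^2$. The number $(\mathrm{tr}\,U)^2/\det U=1-1/\sqrt2$ is not an algebraic integer, so the ratio of the eigenvalues of $U$ is not a root of unity. Hence for $c\ne0$ the unitary $U^c$ is not scalar and has the same eigenvectors as $U$. It is therefore not diagonal, and $s_c\neq0$.

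**Theorem 4.4.** *At order 1, the correctness problem is $\mathbf F_\omega$-hard, already for one qubit and the gates $H,T$.*

*Proof.* Control-state reachability is $\mathbf F_\omega$-hard for nondeterministic machines whose counters can be incremented, decremented when positive, and reset [32].

Introduce a procedure $F_\ell\,X_1\cdots X_d$ for each control state $\ell$, and represent the counter value $c$ by $U^c$. Translate the instructions as follows.

- A nondeterministic choice becomes $\mathsf{zero};H;\mathsf{if}(P,Q)$.
- An increment passes $X_i;U$ to the next call, and a reset passes $\mathsf{skip}$.
- A decrement becomes $\mathsf{chk}\,X_i;\ \mathsf{if}(\Omega,\ F_{\ell'}\cdots(X_i;U^{-1})\cdots)$, where $\Omega=\Omega$.
- The target state has body $\mathsf{zero}$. Any other state without transitions has body $\Omega$.

By (2) and induction on $k$, the $k$-th approximant of $F_\ell\,U^{c_1}\cdots U^{c_d}$ is nonzero exactly when the target is reachable from $(\ell,\vec c\,)$ in fewer than $k$ steps. ∎

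### 4.3. Order Two

The test $\mathsf{chk}$ can certify that a counter is nonzero. At order 2 we can also certify that it is zero. Define terms $Z_a:\mathsf q_n\to\mathsf q_1$ by $Z_{a+1}=\mathsf{next}\,Z_a$, where
$$Z_0=\lambda X.\,\mathsf{one},\qquad\mathsf{next}\,Z=\lambda X.\ \mathsf{chk}(X;U^{-1});\ \mathsf{if}\big(\mathsf{skip},\,Z(X;U^{-1})\big).$$

By induction on $a$, the procedure $Z_a\,U^c$ ignores its input. It outputs $1$ with probability $t_{a,c}=\prod_{j=1}^as_{c-j}$, and $0$ otherwise. Therefore
$$\text{for }0\le c\le a:\qquad t_{a,c}>0\iff c=0,\qquad s_c>0\iff c\neq0.\tag{3}$$

**Theorem 4.5.** *Fix a counter gadget. For every deterministic counter machine, one can construct a procedure $F$ of order 2 with the following property, for every input $\vec c$ and every $a\ge\max_ic_i$.*

- *If the machine halts on $\vec c$, then $F\,U^{c_1}\cdots U^{c_d}\,Z_a$ terminates with probability one and always outputs the machine's answer.*
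- *Otherwise, $F\,U^{c_1}\cdots U^{c_d}\,Z_a$ denotes $0$.*

*In particular, correctness at order 2 is $\Pi^0_1$-complete, already for one qubit and the gates $H,T$.*

*Proof.* We define $F_\ell\,\vec X\,Z:\mathsf q_1$ for each instruction $\ell$, and let $F$ be the procedure of the initial instruction.

The accepting and rejecting instructions have bodies $\mathsf{one}$ and $\mathsf{zero}$. For "increment counter $i$ and go to $\ell'$", put
$$F_\ell\,\vec X\,Z=F_{\ell'}\,\vec X[X_i:=X_i;U]\,(\mathsf{next}\,Z).$$
For "if counter $i$ is zero go to $\ell'$, else decrement it and go to $\ell''$", put
$$F_\ell\,\vec X\,Z=\mathsf{chk}\,X_i;\ \mathsf{if}\Big(Z\,X_i;\ \mathsf{if}\big(F_\ell\,\vec X\,Z,\ F_{\ell'}\,\vec X\,Z\big),\ \ F_{\ell''}\,\vec X[X_i:=X_i;U^{-1}]\,Z\Big).$$

Call $\gamma=(\ell,\vec c,a)$ a *configuration* if $0\le c_i\le a$ for all $i$. An increment also raises $a$, so the successor $\gamma^+$ of a configuration is a configuration.

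By induction on $k$, the $k$-th approximant of $F_\ell\,U^{c_1}\cdots U^{c_d}\,Z_a$ has the form $\rho\mapsto\mathrm{tr}(\rho)\,\tau_k(\gamma)$. By (3), for a non-halting instruction,
$$\tau_{k+1}(\gamma)=p\,\tau_k(\gamma^+)+(1-p)\,\tau_k(\gamma)\qquad\text{with }p>0.$$
Here $p=1$ for an increment. For a test, $p=t_{a,0}$ if $c_i=0$, and $p=s_{c_i}$ otherwise. In both cases the wrong branch has probability exactly $0$.

Passing to the limit gives $\tau(\gamma)=\tau(\gamma^+)$. So if the run halts, $\tau(\gamma)$ is the pure state that encodes the answer. If it does not halt, induction on $k$ shows that $\tau_k$ vanishes on all its configurations.

This proves $\Pi^0_1$-hardness. For membership, note that a violation of a triple is visible in a finite unfolding of the program, and each unfolding can be normalized and evaluated. ∎

**Remark 4.6.** The one-qubit program uses only gates, sequencing and $\mathsf{if}$. It can therefore be transcribed into Hoq: a measured qubit is prepared again, and the label $\ell$ is passed as a tuple of bits. No type of numbers or lists is needed.

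**Remark 4.7.** Storing a counter in an irrational rotation is due to Ambainis and Watrous [3]. The guard $Z_a$ is a quantum form of the polynomial $\prod_{j\le a}(X-j)$ of Boiret, Piórkowski and Schmude [5]. Xiao and Sun used that polynomial to prove equivalence of recursion schemes undecidable [36]. Running the two one-sided tests against each other gives a simulation without error. For probabilistic schemes, almost-sure termination is undecidable [19], whereas termination with positive probability reduces to classical model checking.

### 4.4. The Dependence on the Gate Set

**Theorem 4.8.** *Let $\mathfrak G$ contain the Clifford gates and be closed under inverses. If every gate in $\mathfrak G$ is a scalar multiple of a Clifford gate, then correctness is decidable at all orders. Otherwise it is undecidable at order 2.*

*Proof.* Consider the matrices whose Choi vectors are scalar multiples of stabilizer states. For each $n$ they span only finitely many lines, and they include the Clifford gates.

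They are closed under the expressions in (1). Indeed, each expression acts on Choi vectors by tensoring with stabilizer states, applying Clifford gates, and contracting with basis vectors. Each of these steps preserves multiples of stabilizer states [23, §10.5].

Let $\mathcal L_n$ consist of the spans of sets of such matrices. It is finite and computable, so the subspace model is finite at every type. Hence $[\![F_1]\!]^\sharp$ is computable, and Lemma 3.3 applies.

Now let $W\in\mathfrak G$ act on $n$ qubits and not be a multiple of a Clifford gate. Nebe, Rains and Sloane proved that a finite matrix group containing the Clifford group is generated by that group and scalars [22, Theorem 6.5].

Rescale $W$ to have determinant $1$. The group generated by $W$ and the Clifford group is then infinite. It contains only finitely many scalars, since its determinants lie in a finite group. So its projective image is an infinite, finitely generated linear group. By Schur's theorem, this image contains an element $U$ of infinite order.

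Define $\mathsf{chk}\,X$ as follows. Prepare $n$ Bell pairs in local qubits and apply $X$ to their first halves. Undo the preparation and measure. Output $1$ unless all outcomes are $0$. Then $s_c=1-|\mathrm{tr}\,U^c|^2/4^n$, which vanishes exactly when $U^c$ is scalar, that is, when $c=0$. So Theorem 4.5 applies. ∎

## 5. Multi-Token Machines

### 5.1. The Model

**Definition 5.1.** A *multi-token machine* has finitely many *places* $p$, each with a space $\mathcal H_p=\mathbb C^{d_p}$, where $d_p$ is given in unary. Two places are distinguished: $\mathsf{start}$, of dimension 1, and $\mathsf{err}$. The machine has finitely many *rules*, which are linear maps
$$K:\mathcal H_{p_1}\otimes\dots\otimes\mathcal H_{p_a}\longrightarrow\mathcal H_{q_1}\otimes\dots\otimes\mathcal H_{q_b}.$$

A *configuration* is a list of tokens, each at a place, together with a vector $\psi$ in the tensor product of their spaces. A *step* chooses a rule $K$ and distinct tokens $\iota(1),\dots,\iota(a)$ at the places $p_1,\dots,p_a$. It applies $K$ to these tokens, giving a vector $K_\iota\psi$ in which the new tokens are listed first.

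Runs begin with one token at $\mathsf{start}$ and the vector $1$. The machine is *unsafe* if some run ends in a nonzero vector with a token at $\mathsf{err}$.

In a physical machine, the rules are the Kraus operators of quantum instruments. A scheduler chooses an instrument and the tokens it acts on, and $\|\psi\|^2$ is the probability of the recorded outcomes. Thus the machine is unsafe exactly when some scheduler causes an error with positive probability. Tokens can model the participants of a protocol, its messages, or a central controller.

**Example 5.2.** Let one rule create a singlet $|01\rangle-|10\rangle$ on tokens at $p$ and $p'$. Let another apply $\langle00|$ to a token at $p$ and a token at $p'$. The second rule gives zero on two partners, and a nonzero vector on halves of different singlets.

Whether a step is possible therefore depends on an unbounded matching between tokens. Rackoff's method of cutting out a segment between equal markings is not available.

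**Theorem 5.3.** *Safety of multi-token machines is EXPSPACE-complete. An unsafe machine has an unsafe run of length at most*
$$L=(2h)^{4^{N(N+1)}},\qquad N=m(m+h).$$
*Here $m=\sum_pd_p$, and $h\ge1$ bounds the numbers $a$ and $b$ in all rules.*

### 5.2. From Tokens to Polynomials

Let $V=\bigoplus_p\mathcal H_p$, with a basis $e_1,\dots,e_m$ adapted to the sum. Extend each rule by zero to a map $V^{\otimes a}\to V^{\otimes b}$. Put $r=m+h$, and let $R$ be the polynomial ring in the $N$ variables $x_{u,c}$, for $u\in[m]$ and $c\in[r]$. We call $c$ a *colour*. We call $x_{u,c}$ an *error variable* if $e_u\in\mathcal H_{\mathsf{err}}$.

For $\psi=\sum_u\psi_u\,e_{u_1}\otimes\dots\otimes e_{u_n}$ and a colouring $\gamma\in[r]^n$, put
$$[\psi,\gamma]=\sum_u\psi_u\,x_{u_1,\gamma_1}\cdots x_{u_n,\gamma_n}.$$
For $K:V^{\otimes a}\to V^{\otimes b}$, $c\in[r]^a$ and $c'\in[r]^b$, put
$$D_{K,c,c'}=\sum_{u,v}K_{v,u}\;x_{v_1,c'_1}\cdots x_{v_b,c'_b}\;\partial_{u_1,c_1}\cdots\partial_{u_a,c_a}.$$

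The Leibniz rule gives
$$D_{K,c,c'}[\psi,\gamma]=\sum_\iota\,[K_\iota\psi,\ (c',\gamma^\iota)].\tag{4}$$
The sum is over injections $\iota$ with $\gamma_{\iota(j)}=c_j$ for all $j$, and $\gamma^\iota$ lists the colours of the untouched tokens.

Let $\mathcal D$ consist of all $D_{K,c,c'}$ in which $K$ is a rule or $\mathrm{id}_V$. The operators for $\mathrm{id}_V$ give the action of $\mathfrak{gl}_r$ on colours. Let $g_0$ be the variable of the initial token in colour $1$.

Formula (4) adds up different runs, so cancellation could hide an error. The next lemma shows that $r$ colours prevent this, however many tokens there are.

**Lemma 5.4.** *If the machine is unsafe, then an error variable occurs in $D_k\cdots D_1g_0$ for some $D_1,\dots,D_k\in\mathcal D$.*

*Proof.* Let $\mathcal W$ be the span of all these polynomials. We show by induction on runs that $[\psi,\gamma]\in\mathcal W$ for every reachable $\psi$ and every colouring $\gamma$. For the initial vector this follows from the action of $\mathfrak{gl}_r$.

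Let $\psi'=K_\iota\psi$. First let $\gamma'$ use only colours in $[m]$, and let $c'$ be its part on the new tokens. Colour the untouched tokens of $\psi$ as in $\gamma'$, and give token $\iota(j)$ the colour $m+j$. Call this colouring $\gamma$. For $c=(m+1,\dots,m+a)$, the sum (4) has exactly one term. Hence
$$[\psi',\gamma']=D_{K,c,c'}[\psi,\gamma]\in\mathcal W.$$

Now let $M$ be the span of $[\psi',\gamma']$ over all colourings. By (4) it is a $\mathfrak{gl}_r$-module. It is semisimple, so it is generated by its highest weight vectors. Each $[\psi',\gamma']$ is a weight vector, whose weight counts the colours in $\gamma'$.

By (F4), the highest weight vectors are therefore combinations of those $[\psi',\gamma']$ that use only colours in $[m]$. These lie in $\mathcal W$, which is closed under $\mathfrak{gl}_r$. Hence $M\subseteq\mathcal W$, which completes the induction.

Finally, let $\psi\ne0$ be reachable with a token at $\mathsf{err}$. Choose $u$ with $\psi_u\ne0$, and take $\gamma=u$. The monomial $\prod_ix_{u_i,u_i}$ has coefficient $\psi_u$ in $[\psi,\gamma]$, and it contains an error variable. ∎

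Let $\mathcal D^+$ be $\mathcal D$ together with all the derivatives $\partial_{u,c}$.

**Lemma 5.5.** *Let $w$ be a product of operators from $\mathcal D^+$, at most $k$ of them from $\mathcal D$. If an error variable occurs in $wg_0$, then there is an unsafe run of length at most $k$.*

*Proof.* The operator $\partial_{u,c}$ belongs to the rule $e_u^*:V\to\mathbb C$, which deletes a token. By (4), $wg_0$ is a sum of terms $[\psi,\gamma]$. Each $\psi$ is reached by at most $k$ steps of the machine, together with deletions and identity steps. Some such $\psi$ is nonzero and has a token at $\mathsf{err}$.

Omit the identity steps. Also omit the deletions, leaving those tokens in place. This gives a run of the machine, ending in some $\psi'$. We recover $\psi$ from $\psi'$ by applying covectors to the extra tokens and reordering. So $\psi'\ne0$. ∎

### 5.3. Proof of Theorem 5.3

General ascending chains of ideals can have Ackermannian length, in line with Theorem 4.4. Chains generated by differential operators are much shorter.

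**Lemma 5.6.** *Let $\mathcal A$ be a finite set of linear differential operators, of any order, on $R=\mathbb C[x_1,\dots,x_N]$. Suppose their coefficients have degree at most $h$, where $h\ge1$. Let $J_0$ be an ideal generated in degree at most $h$, and let $J_{k+1}$ be generated by $J_k$ and the sets $DJ_k$ for $D\in\mathcal A$. Then the chain is constant from the index $(2h)^{4^{N(N+1)}}$ on.*

The proof is in Appendix A.

*Proof of Theorem 5.3.* Use the bilinear pairing $\langle f,g\rangle=(f(\partial)g)(0)$ on $R$. Under it, the transpose of $x^\alpha\partial^\beta$ is $x^\beta\partial^\alpha$. Let $J_0$ be generated by the error variables, and let $\mathcal A=\{D^{\mathsf T}\mid D\in\mathcal D\}$. By Lemma 5.6, every $J_k$ is contained in $J_L$.

*Length of runs.* Suppose the machine is unsafe. By Lemma 5.4 there is a monomial $\mu\in J_0$ with
$$0\ne\langle\mu,D_k\cdots D_1g_0\rangle=\langle D_1^{\mathsf T}\cdots D_k^{\mathsf T}\mu,\ g_0\rangle .$$
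So $\langle f,g_0\rangle\ne0$ for some $f\in J_L$.

The ideal $J_L$ is spanned by the elements $w^{\mathsf T}x$, where $x$ is an error variable and $w$ is a product from $\mathcal D^+$ with at most $L$ factors from $\mathcal D$. Hence $\langle x,wg_0\rangle\neq0$ for some such $x$ and $w$. Lemma 5.5 gives an unsafe run of length at most $L$.

*Upper bound.* Each operator in $\mathcal D$ raises degrees by at most $h$, and each derivative lowers them by one. So the product $w$ above has length at most $L'=(h+1)L+1$. Together with Lemma 5.5, this shows that the machine is unsafe exactly when an error variable occurs in $wg_0$ for some product $w$ of length at most $L'$.

Scale the rules to have entries in the ring of integers of $\mathbb F$, and fix an integral basis. Each $D\in\mathcal D^+$ becomes an integer matrix $M_D$ on the polynomials of degree at most $1+hL'$, where terms of higher degree are dropped. Then
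$$\Big(I\otimes I+\sum_{D\in\mathcal D^+}M_D\otimes M_D\Big)^{L'}(g_0\otimes g_0)$$
is a sum, with positive coefficients, of the vectors $wg_0\otimes wg_0$ over all $w$ of length at most $L'$. Its coordinate $(\nu,\nu)$ is a sum of squares. It is nonzero exactly when the coordinate $\nu$ of some $wg_0$ is nonzero.

We test this for every coordinate $\nu$ that belongs to a monomial containing an error variable. The matrix has doubly exponential size, and its entries can be recomputed on demand in exponential space. By (F5), the whole test runs in exponential space.

*Lower bound.* Petri nets are the machines with all $d_p=1$ and all $K=1$. Their coverability problem is EXPSPACE-hard [20]. ∎

**Remark 5.7.** Lemma 5.4 is an application of Weyl's polarization principle. The same principle underlies Snowden's Noetherianity theorem for twisted commutative algebras [35]. Lemma 5.6 follows the dimension-lowering strategy of Novikov and Yakovenko for one derivation [24], which Clemente extended to several derivations [9]. We need operators of higher order, because a rule can synchronize several tokens.

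## 6. Lossy Quantum Channels

Messages in a FIFO channel cannot be permuted, so polarization does not apply. We use the order of the messages instead.

**Definition 6.1.** A *lossy quantum channel system* has a space $C=\mathbb C^S$ for the joint state of the parties, a message space $V=\mathbb C^\Sigma$, and $\kappa$ channels. It has an initial vector $\psi_0\in C$, a set $S_{\rm err}\subseteq S$, and finitely many actions of three kinds:

- *internal* actions $C\to C$;
- *sends* $C\to C\otimes V$, which append a message to a given channel;
- *receives* $C\otimes V\to C$, which consume the first message of a given channel.

A configuration of *shape* $\vec n$ is a vector in $C\otimes V^{\otimes n_1}\otimes\dots\otimes V^{\otimes n_\kappa}$. A *step* is an action or a *loss*. A loss applies a covector $\langle u|$, with $u\in\Sigma$, to any one message. These covectors are the Kraus operators for discarding it.

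The system is *unsafe* if, from $\psi_0$ with empty channels, it can reach a vector with a nonzero component at some $s\in S_{\rm err}$.

**Theorem 6.2.** *Safety of lossy quantum channel systems is decidable and $\mathbf F_{\omega^\omega}$-complete.*

*Proof.* A *test* is a covector on the configurations of one shape. The basis tests are *monomials* $(s,w_1,\dots,w_\kappa)$ with $s\in S$ and $w_i\in\Sigma^*$. Order the monomials of each shape lexicographically.

Composing a test with a loss inserts a fixed letter at a fixed position in all its monomials. This preserves their order. For a set $G$ of tests, let $\langle G\rangle$ be the span, in each shape, of their composites with sequences of losses. If $G$ is finite, each of these spaces is computable by linear algebra.

Let $E$ be the span of the composites of the tests $(s,\epsilon,\dots,\epsilon)$, for $s\in S_{\rm err}$, with arbitrary sequences of steps. Suitable losses can empty the channels without killing a nonzero error component. So the system is unsafe exactly when $f(\psi_0)\neq0$ for some $f\in E$ of shape $\vec0$.

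For a test $f$, let $\mathrm{Pre}(f)$ be the following finite set of tests:

- $f\circ A$, for each action $A$ whose result can have the shape of $f$;
- $f\circ\Lambda\circ A$, for each send $A$ and each loss $\Lambda$ of the message just sent.

An action commutes with the loss of any message other than one it sends, because the two act on different tensor factors. So if $\mathrm{Pre}(G)\subseteq\langle G\rangle$, then $\langle G\rangle$ is closed under composition with all steps.

The algorithm starts with $G$ consisting of the error tests. While some $f\in\mathrm{Pre}(G)$ lies outside $\langle G\rangle$, it subtracts elements of $\langle G\rangle$ from $f$ until the leading monomial of $f$ is not a leading monomial of $\langle G\rangle$. It then appends the result to $G$. We always have $G\subseteq E$, so on termination $\langle G\rangle=E$.

Suppose the leading monomial of a later element of $G$ had the same state as that of an earlier one, and contained its words as subwords. Inserting the missing letters into the earlier element would give a test with the later leading monomial. That contradicts the construction.

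The leading monomials therefore form a bad sequence, which is finite by Higman's lemma. The $j$-th has total length at most $j$, and the work in round $j$ is primitive recursive in $j$ and the input size. The upper bound follows from (F3).

Classical lossy channel systems are the special case in which all actions are matrix units. They give the lower bound [7]. ∎

**Remark 6.3.** The algorithm is a linear version of the backward search of Abdulla and Jonsson [1]. Combining leading monomials with Higman's lemma is a standard Noetherianity argument [29].

## 7. Conclusions and Future Work

The classical decidability results for Petri nets and lossy channels hold for entangled data, with the same complexity. Higher-order model checking extends to quantum programs up to order 1, and to all orders for Clifford gates. At order 2, any further gate makes the language Turing complete without error.

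We leave two questions open. The first is exact reachability for multi-token machines, that is, whether a run with a nonzero vector can consume every token. Our argument relies on leftover tokens being harmless.

The second concerns the full quantum $\lambda$-calculus. Theorems 4.1 and 4.8 are proved for the language of §3, and we have not treated types that mix single-use and reusable functions. Likewise, the tokens of §5 have finitely many places, while those of [10] also carry stacks.

## Appendix A. Proof of Lemma 5.6

Once $J_{k+1}=J_k$, the chain is constant. Let $\delta_k\le N$ be the Krull dimension of $J_{k+1}/J_k$, with $\delta_k=-1$ if this module is zero.

**Step 1: $J_k$ is generated in degree at most $(k+1)h$.** Close $\mathcal A$ under the commutators $D\mapsto[D,x_i]$. This adds finitely many operators, with the same bound on their coefficients. It does not change the chain, since $[D,x_i]f=D(x_if)-x_iDf$.

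Now use $D(x_if)=x_iDf+[D,x_i]f$ and induction on monomial multipliers. It follows that $J_{k+1}$ is generated by the elements $f$ and $Df$, where $f$ ranges over generators of $J_k$. Finally, $\deg Df\le\deg f+h$.

**Step 2: $\delta_{k+1}\le\delta_k$.** Let $gJ_{k+1}\subseteq J_k$, and let $o$ bound the orders of the operators. The $(o+1)$-fold commutator of $D\in\mathcal A$ with $g$ vanishes:
$$\sum_{j=0}^{o+1}(-1)^j\binom{o+1}{j}\,g^{o+1-j}\,D(g^jf)=0 .$$
Let $f\in J_{k+1}$. For $j\ge1$ we have $g^jf\in J_k$, and so $D(g^jf)\in J_{k+1}$. The identity then gives $g^{o+1}Df\in J_{k+1}$.

Thus $g^{o+1}J_{k+2}\subseteq J_{k+1}$. So the support of $J_{k+2}/J_{k+1}$ is contained in that of $J_{k+1}/J_k$.

**Step 3: the dimension drops quickly.** Fix a graded monomial order. Let $\Delta_l$ be the set of monomials in $\mathrm{in}(J_{l+1})\setminus\mathrm{in}(J_l)$. These sets are disjoint. By (F2), if $\delta_l\ge0$, the number of elements of $\Delta_l$ of degree at most $t$ is asymptotic to $e_l\,t^{\delta_l}/\delta_l!$, with $e_l\ge1$.

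Fix $k$ with $\delta=\delta_k\ge0$, and let $B$ bound the degrees in a Gröbner basis of $J_k$. Whether $x^\alpha$ lies in $\mathrm{in}(J_k)$ depends only on the truncation $(\min(\alpha_i,B))_i$.

Let $x^\alpha\in\Delta_l$ with $l\ge k$. Multiply it by any monomial in the variables $x_i$ with $\alpha_i\ge B$. The product stays inside $\mathrm{in}(J_{l+1})$ and outside $\mathrm{in}(J_k)$, so it lies in $\Delta_k\cup\dots\cup\Delta_l$. By Step 2, this union has $O(t^\delta)$ elements of degree at most $t$. So at most $\delta$ of the exponents $\alpha_i$ are $\ge B$.

There are $(B+1)^N$ truncations. Hence all the sets $\Delta_l$ with $l\ge k$ together have at most $(B+1)^N\binom{t+\delta}{\delta}$ elements of degree at most $t$. Comparing leading coefficients shows that at most $(B+1)^N$ indices $l\ge k$ have $\delta_l=\delta$. Therefore
$$\delta_{k'}<\delta_k\qquad\text{for }k'=k+(B+1)^N .$$

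**Step 4: the bound.** Put $y=2(k+1)h$. By Step 1 and (F1), we may take $B+1\le y^{2^N}$. Then
$$2(k'+1)h\le y+2h\,y^{N2^N}\le y^{N2^N+2}\le y^{4^N}.$$
We start with $k=0$ and $y=2h$. After at most $N+1$ drops the dimension is $-1$. So the chain is constant from an index at most $(2h)^{4^{N(N+1)}}$. ∎

## References

1. P. A. Abdulla, B. Jonsson. Verifying programs with unreliable channels. *Inform. and Comput.* 127 (1996).
2. P. A. Abdulla et al. Parameterized verification of quantum circuits. arXiv:2511.19897.
3. A. Ambainis, J. Watrous. Two-way finite automata with quantum and classical states. *Theoret. Comput. Sci.* 287 (2002).
4. M. Benedikt, T. Duff, A. Sharad, J. Worrell. Polynomial automata: zeroness and applications. LICS 2017.
5. A. Boiret, R. Piórkowski, J. Schmude. Reducing transducer equivalence to register automata problems solved by "Hilbert method". FSTTCS 2018.
6. A. Borodin, S. Cook, N. Pippenger. Parallel computation for well-endowed rings and space-bounded probabilistic machines. *Inform. and Control* 58 (1983).
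7. P. Chambart, Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. LICS 2008.
8. P. Clairambault, M. de Visme. Full abstraction for the quantum lambda-calculus. POPL 2020.
9. L. Clemente. Weighted basic parallel processes and combinatorial enumeration. arXiv:2407.03638.
10. U. Dal Lago, C. Faggian, B. Valiron, A. Yoshimizu. The geometry of parallelism: classical, probabilistic, and quantum effects. POPL 2017.
11. S. Ding, Z. Li. Current-state opacity in safe partially observed quantum Petri nets. arXiv:2604.17784.
12. T. W. Dubé. The structure of polynomial ideals and Gröbner bases. *SIAM J. Comput.* 19 (1990).
13. Y. Feng, N. Yu, M. Ying. Reachability analysis of recursive quantum Markov chains. MFCS 2013.
14. D. Figueira, S. Figueira, S. Schmitz, Ph. Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's lemma. LICS 2011.
15. R. Goodman, N. R. Wallach. *Symmetry, Representations, and Invariants.* Springer, 2009.
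16. I. Hasuo, N. Hoshino. Semantics of higher-order quantum computation via geometry of interaction. *Ann. Pure Appl. Logic* 168 (2017).
17. J. S. Joachim, M. de Visme, S. Haar. Quantum Petri nets with quantum event structures semantics. arXiv:2508.14531.
18. N. Kobayashi. Types and higher-order recursion schemes for verification of higher-order programs. POPL 2009.
19. N. Kobayashi, U. Dal Lago, C. Grellois. On the termination problem for probabilistic higher-order recursive programs. arXiv:1811.02133.
20. R. J. Lipton. The reachability problem requires exponential space. Yale Technical Report 62, 1976.
21. M. Müller-Olm, H. Seidl. Computing polynomial program invariants. *Inform. Process. Lett.* 91 (2004).
22. G. Nebe, E. M. Rains, N. J. A. Sloane. The invariants of the Clifford groups. *Des. Codes Cryptogr.* 24 (2001).
23. M. A. Nielsen, I. L. Chuang. *Quantum Computation and Quantum Information.* Cambridge University Press, 2000.
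24. D. Novikov, S. Yakovenko. Trajectories of polynomial vector fields and ascending chains of polynomial ideals. *Ann. Inst. Fourier* 49 (1999).
25. C.-H. L. Ong. On model-checking trees generated by higher-order recursion schemes. LICS 2006.
26. M. Pagani, P. Selinger, B. Valiron. Applying quantitative semantics to higher-order quantum computing. POPL 2014.
27. A. Paz. *Introduction to Probabilistic Automata.* Academic Press, 1971.
28. C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoret. Comput. Sci.* 6 (1978).
29. S. V. Sam, A. Snowden. Gröbner methods for representations of combinatorial categories. *J. Amer. Math. Soc.* 30 (2017).
30. S. Schmitz, Ph. Schnoebelen. Multiply-recursive upper bounds with Higman's lemma. ICALP 2011.
31. S. Schmitz. Complexity hierarchies beyond elementary. *ACM Trans. Comput. Theory* 8 (2016).
32. Ph. Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. MFCS 2010.
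33. P. Selinger. Towards a quantum programming language. *Math. Structures Comput. Sci.* 14 (2004).
34. S. A. Shah, A. Y. Oruc. On the reachability problem in quantum Petri nets. arXiv:2608.21428.
35. A. Snowden. Syzygies of Segre embeddings and Δ-modules. *Duke Math. J.* 162 (2013).
36. M. Xiao, Y. Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678.
37. N. Yu, M. Ying. Reachability and termination analysis of concurrent quantum programs. CONCUR 2012.
38. L. Zhou, N. Yu, M. Ying. An applied quantum Hoare logic. PLDI 2019.
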